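\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dn}{\,\mathrm{d}\nu}
\newcommand{\abs}[1]{\left|#1\right|}

\title[The Type I law for skew products]{A Short Proof of the Type I Extreme Value Law for Non-Uniformly Partially Hyperbolic Skew Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gupta showed that the maxima of $-\log d(p,p_0)$ along the orbits of a skew product have a Type I limit for almost every $p_0$, provided that correlations decay at a high enough polynomial rate, rapid returns are rare on the base, and the invariant density is in $L^{1+\delta}$. We give a short proof of this theorem. Invariance of the measure yields one linear equation for each moment of an exponentiated hitting time, and the theorem follows by solving it. The proof needs no $L^{1+\delta}$ bound and works with a slower rate of decay. A separate argument shows that the hypothesis on rapid returns can also be dropped.
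\end{abstract}

\maketitle

\section{Introduction}

Let $M_n$ be the largest of the first $n$ terms of a stationary sequence of random variables. When the terms are independent, a non-degenerate limit of linear rescalings of $M_n$ must belong to one of three types, the first being the Gumbel distribution $\exp(-e^{-v})$; see \cite{LLR}. For observations along an orbit of a dynamical system, one asks how much mixing is needed for the same limit to appear.

Collet \cite{Collet} obtained the Type I law for $-\log d(x,x_0)$, at almost every $x_0$, for interval maps modeled by a Young tower with exponential tails. Gupta \cite{Gupta} carried the method over to skew products with polynomial decay of correlations. His proof cuts the orbit into blocks separated by gaps and applies inclusion--exclusion in each block. Short returns are controlled by the Hardy--Littlewood maximal inequality, and thin annuli by an $L^{1+\delta}$ bound on the density. Further developments of the blocking method can be found in \cite{HNT,book}.

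Freitas, Freitas and Todd \cite{FFT} showed that such laws amount to exponential laws for the time $\tau$ needed to hit a small ball $B$. The shortest route to the latter that we know in the literature is that of Hirata, Saussol and Vaienti \cite{HSV}, as carried out for balls by Saussol \cite[Theorem 40]{Saussol} and Rousseau \cite{Rousseau}. It compares the tails of the hitting and return times, uniformly over all times, and then passes to the exponential law by an inductive lemma. In \cite{Rousseau} the comparison is a five-term estimate, with a separate case for small times. These two theorems assume super-polynomial decay and a power bound on annuli, so as stated they do not contain Gupta's. Kirsebom, Kunde and Persson \cite{KKP} recently gave a direct proof by generating functions, assuming exponential mixing against $L^1$.

In this note we prove Gupta's theorem by showing that $\xi=e^{-\nu(B)\tau}$ is asymptotically uniform on $[0,1]$, where $\nu$ is the invariant measure. For each positive integer $s$, one step of the dynamics and one use of the decay of correlations give the equation $sI=1-I+o(1)$ for the moment $I=\int\xi^s\dn$. Hence $I\to1/(s+1)$. There are no blocks, no induction on time, no comparison of tails and no quantitative estimate on annuli. The complete proof is in Sections \ref{sec-prelim} and \ref{sec-proof}. It quotes only the Borel--Cantelli lemma, the Lebesgue differentiation theorem and the Weierstrass approximation theorem.

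Several ingredients are borrowed. Our identity \eqref{identity} is the generating-function form of the relation between hitting and return times used in \cite{HSV,HLV}. Laplace transforms of these times appear in Hirata \cite{Hirata}, and Zhang \cite{Zhang} uses them to characterize the exponential law. Treating short returns by density points is an idea from \cite{Saussol}; see also \cite[Proposition 7.1]{PS}. The Lipschitz approximation of a ball is standard and is used in \cite{Collet,Gupta}. What we contribute is the direct evaluation of the moments, arranged so that every error term need only be $o(\nu(B))$. At that precision, differentiation of the measure replaces all regularity of the density.

Section \ref{sec-applications}, which is not needed for the main proof, treats two examples from \cite{Gupta} and removes the hypothesis on rapid returns.

\section{Framework of the problem}

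Let $X$ and $Y$ be compact Riemannian manifolds, possibly with boundary, with distances $d_X,d_Y$ and Lebesgue measures $\lambda_X,\lambda_Y$. On $X\times Y$, whose dimension we call $D$, we use the distance $d=(d_X^2+d_Y^2)^{1/2}$ and the measure $\lambda=\lambda_X\times\lambda_Y$. We write $B_r(p)$ for the closed ball and $\chi_A$ for the characteristic function of $A$. At interior points $\lambda(B_r(p))\sim c\,r^D$ as $r\to0$, for a constant $c>0$. The norm $\|\cdot\|_{C^{\hat\alpha}}$ is the supremum norm plus the H\"older constant of exponent $\hat\alpha$.

Let $T:X\to X$ preserve a probability measure $\mu_X$, and let
\[
f(x,\theta)=(Tx,u(x,\theta))
\]
be a measurable skew product on $X\times Y$. We assume that $f$ preserves a probability measure $\nu$ that is absolutely continuous with respect to $\mu_X\times\lambda_Y$ and to $\lambda$, and we put $H=\mathrm{d}\nu/\mathrm{d}\lambda$. For $p_0\in X\times Y$ and $v\in\R$, let
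\[
\Phi(p)=-\log d(p,p_0),\qquad Z_n=\max_{0\le j\le n}\Phi\circ f^j,\qquad u_n=v+\frac1D\log n .
\]

\begin{thm}\label{thm.main}
Suppose that the following two conditions hold.
\begin{itemize}
\item[(a)] There are $C_1,\beta,\gamma'>0$ and a function $g(n)\asymp n^{D\gamma'}$ such that the sets
\[
E_n=\{x\in X: d_X(T^jx,x)<1/n\text{ for some }1\le j\le g(n)\}
\]
satisfy $\mu_X(E_n)\le C_1n^{-\beta}$.
\item[(b)] There are $C_2,\alpha>0$ and $0<\hat\alpha\le1$ such that
\begin{equation}\label{decay}
\abs{\int\Upsilon\cdot\Psi\circ f^j\dn-\int\Upsilon\dn\int\Psi\dn}\le C_2\,j^{-\alpha}\|\Upsilon\|_{C^{\hat\alpha}}\|\Psi\|_\infty
\end{equation}
for all $\Upsilon\in C^{\hat\alpha}$, $\Psi\in L^\infty(\nu)$ and $j\ge1$, and
\begin{equation}\label{rate}
\alpha\min\{\gamma',1\}>1+\hat\alpha/D .
\end{equation}
\end{itemize}
Then for $\nu$-a.e.\ $p_0$ and every $v\in\R$,
\begin{equation}\label{law}
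\lim_{n\to\infty}\nu(Z_n<u_n)=\exp\left(-c\,H(p_0)e^{-Dv}\right).
\end{equation}
\end{thm}

This contains \cite[Theorem 2.1]{Gupta}. That theorem assumes in addition that $\mu_X$ is ergodic, that $\gamma'<\beta/D$, and that $H$ is locally in $L^{1+\delta}$. With $\kappa>1$ conjugate to $1+\delta$, its condition on the rate simplifies to
\[
\alpha\min\left\{\gamma',\tfrac12\right\}>\frac{3\kappa}{2}+\frac12+\frac1D .
\]
The right side exceeds $2+1/D$, so \eqref{rate} follows.

Three points of notation should be kept in mind when comparing the statements. Balls are given volume $r^D$ in \cite{Gupta}, which corresponds to $c=1$. The function $H$ is introduced there as a density against $\mu_X\times\lambda_Y$, but it enters the proof and the limit as the density against $\lambda$. Finally, the minus sign in \eqref{law} is missing there through a misprint.

Since $H$ need only be integrable, the theorem applies to the Viana maps, for which the $L^{1+\delta}$ hypothesis could not be checked in \cite{Gupta}.

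\begin{cor}\label{cor.viana}
The Viana maps of Section \ref{sec-viana} satisfy \eqref{law}, with $D=2$, for $\nu$-a.e.\ $p_0$ and every $v\in\R$.
\end{cor}

One further argument removes condition (a) and the skew product structure.

\begin{thm}\label{thm.general}
Let $f$ be a measurable map of a compact $D$-dimensional Riemannian manifold, preserving a probability measure $\nu=H\lambda$. If \eqref{decay} holds with $\alpha>1+\hat\alpha/D$, then \eqref{law} holds for $\nu$-a.e.\ $p_0$ and every $v\in\R$.
\end{thm}

\section{Preliminaries}\label{sec-prelim}

By \eqref{rate} we may fix $\sigma$ with
\begin{equation}\label{sigma}
\frac{D+\hat\alpha}{\alpha}<\sigma<D
\end{equation}
and $\sigma<D\gamma'$. For $a>0$, consider the set of slowly recurrent points
\[
G_a=\{p: d(f^jp,p)\ge a\,j^{-1/\sigma}\text{ for all }j\ge1\}.
\]
These sets increase as $a$ decreases. The first lemma is the only place where (a) is used.

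\begin{lemma}\label{lem.slow}
The set $\bigcup_{a>0}G_a$ has full $\nu$-measure.
\end{lemma}

\begin{proof}
By (a) and the Borel--Cantelli lemma, for $\mu_X$-a.e.\ $x$ there is $K\ge1$ such that $x\notin E_{2^k}$ and $g(2^k)\ge2^{k\sigma}$ for all $k\ge K$. Given $j\ge1$, take the least $k\ge K$ with $2^k\ge j^{1/\sigma}$. Then $j\le g(2^k)$ and $2^k\le2^Kj^{1/\sigma}$, so
\[
d_X(T^jx,x)\ge2^{-k}\ge2^{-K}j^{-1/\sigma}.
\]
Thus $\{x\}\times Y\subset G_{2^{-K}}$. Since $\nu\ll\mu_X\times\lambda_Y$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem.density}
For $\nu$-a.e.\ $p_0$ we have $0<H(p_0)<\infty$, and there is $a>0$ such that, as $r\to0$,
\begin{equation}\label{density}
\nu(B_r(p_0))\sim c\,H(p_0)r^D\qquad\text{and}\qquad\nu(B_r(p_0)\setminus G_a)=o(r^D).
\end{equation}
\end{lemma}

\begin{proof}
For $F\in L^1(\lambda)$, the Lebesgue differentiation theorem gives $r^{-D}\int_{B_r(p_0)}F\,\mathrm{d}\lambda\to cF(p_0)$ almost everywhere. Apply it to $H$ and to the functions $H\cdot(1-\chi_{G_{1/i}})$, $i=1,2,\dots$. For $\nu$-a.e.\ $p_0$ we have $0<H(p_0)<\infty$ and, by Lemma \ref{lem.slow}, $p_0\in G_{1/i}$ for some $i$. Take $a=1/i$.
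\end{proof}

\begin{lemma}\label{lem.mix}
Let $B_r=B_r(p_0)$, $0<w\le1$ and $t\ge1$. For every measurable $\Psi$ with $0\le\Psi\le1$,
\[
\abs{\int_{B_r}\Psi\circ f^t\dn-\nu(B_r)\int\Psi\dn}\le\nu(B_{r+w}\setminus B_r)+2C_2\,w^{-\hat\alpha}t^{-\alpha}.
\]
\end{lemma}

\begin{proof}
Let $\Upsilon$ be the function of $d(\cdot,p_0)$ that equals $1$ on $[0,r]$, vanishes on $[r+w,\infty)$ and is linear in between. Then $|\Upsilon(p)-\Upsilon(q)|\le\min\{1,d(p,q)/w\}$, so
\begin{equation}\label{bump}
\chi_{B_r}\le\Upsilon\le\chi_{B_{r+w}},\qquad\|\Upsilon\|_{C^{\hat\alpha}}\le2w^{-\hat\alpha}.
\end{equation}
We must bound the integral of $\chi_{B_r}\cdot\left(\Psi\circ f^t-\int\Psi\dn\right)$. The second factor has modulus at most $1$, so replacing $\chi_{B_r}$ by $\Upsilon$ changes the integral by at most $\nu(B_{r+w}\setminus B_r)$. Now apply \eqref{decay}.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec-proof}

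The proof uses a function $\Psi$ that decays exponentially in the time needed to reach a small ball $B$. Invariance expresses the mean of $\Psi$ through the mean of $\Psi\circ f$ over $B$. The lemmas show that these two means are asymptotically equal, and this determines their limit.

Fix $p_0$ and $a$ as in Lemma \ref{lem.density}. For $r>0$ put
\[
B=B_r(p_0),\qquad m=\nu(B),\qquad\tau(p)=\min\{j\ge0:f^jp\in B\},\qquad\xi=e^{-m\tau},
\]
with $\tau=\infty$ and $\xi=0$ on orbits that miss $B$. Limits are taken as $r\to0$, so $m\asymp r^D$. Fix an integer $s\ge1$ and write
\[
z=e^{-sm},\qquad\Psi=\xi^s=z^\tau,\qquad I=\int\Psi\dn\in[0,1].
\]

\medskip
\noindent\emph{Step 1: an identity.} We have $\tau=0$ on $B$ and $\tau=1+\tau\circ f$ off $B$. Hence $\Psi=\chi_B+z(1-\chi_B)\,\Psi\circ f$. Integrating, and using the invariance of $\nu$, we get
\begin{equation}\label{identity}
(1-z)I=m-z\int_B\Psi\circ f\dn .
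\end{equation}

\medskip
\noindent\emph{Step 2: the integral in \eqref{identity} is $mI+o(m)$.} Let $t=\lceil(a/2r)^\sigma\rceil$. Since $\sigma<D$, we have $mt\to0$. If $p\in B\cap G_a$ and $1\le j<t$, then $d(f^jp,p)\ge aj^{-1/\sigma}>2r$, so $f^jp\notin B$. For such $p$ it follows that $\Psi(fp)=z^{t-1}\Psi(f^tp)$. As $1-z^{t-1}\le smt$, the second part of \eqref{density} gives
\[
\int_B\abs{\Psi\circ f-\Psi\circ f^t}\dn\le sm^2t+\nu(B\setminus G_a)=o(m).
\]
Next, Lemma \ref{lem.mix} with $w=r/\abs{\log r}$ gives
\[
\abs{\int_B\Psi\circ f^t\dn-mI}\le\bigl(\nu(B_{r+w}(p_0))-m\bigr)+O\bigl(r^{\sigma\alpha-\hat\alpha}\abs{\log r}\bigr).
\]
The first term on the right is $o(m)$ by the first part of \eqref{density}, because $r+w\sim r$. The second is $o(m)$ because $\sigma\alpha-\hat\alpha>D$ by \eqref{sigma}.

\medskip
\noindent\emph{Step 3: conclusion.} Divide \eqref{identity} by $m$. Since $(1-z)/m\to s$ and $z\to1$, Step 2 gives $sI=1-I+o(1)$. That is,
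\[
\int\xi^s\dn\longrightarrow\frac1{s+1}=\int_0^1y^s\,\mathrm{d}y\qquad(s=1,2,\dots).
\]
Polynomials are dense in $C[0,1]$, so the law of $\xi$ converges weakly to the uniform law on $[0,1]$. The limiting distribution function is continuous, so $\nu(\xi<y)\to y$ uniformly in $y\in[0,1]$.

Now let $v\in\R$ and take $r=e^{-u_n}=e^{-v}n^{-1/D}$. The event $Z_n<u_n$ says that none of $p,fp,\dots,f^np$ lies in $B$. By \eqref{density}, $nm\to cH(p_0)e^{-Dv}$. Therefore
\[
\nu(Z_n<u_n)=\nu(\tau>n)=\nu(\xi<e^{-nm})\longrightarrow\exp\left(-cH(p_0)e^{-Dv}\right).
\]
The choice of $p_0$ did not depend on $v$, and the theorem is proved. \qed

\section{Applications and Examples}\label{sec-applications}

\subsection{The Viana maps}\label{sec-viana}

Consider
\[
f(x,\theta)=\bigl(Lx \bmod 1,\ a_0+\varepsilon\sin(2\pi x)-\theta^2\bigr),
\]
where $L\ge16$ is an integer, $a_0\in(1,2)$ makes $0$ pre-periodic for $\theta\mapsto a_0-\theta^2$, and $\varepsilon>0$ is small. There is a compact interval $J$ such that $f$ maps $S^1\times J$ into itself. We use two published facts. The map $f$ has an absolutely continuous invariant probability measure $\nu$ \cite{Alves}. Its correlations, for H\"older functions against $L^\infty(\nu)$, decay like $e^{-b\sqrt j}$ for some $b>0$ \cite{Gouezel}; see also \cite{AF}.

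\begin{proof}[Proof of Corollary \ref{cor.viana}]
Let $\mu_X$ be Lebesgue measure on $S^1$. It is preserved by $x\mapsto(L^j-1)x$, so $\mu_X\{x:d_X(T^jx,x)<1/n\}\le2/n$ for each $j\ge1$. Thus (a) holds with $g(n)=\sqrt n$ and $\beta=1/2$. The decay rate above gives \eqref{decay} for every $\alpha$, so (b) holds too.
\end{proof}

We claim no priority for this example. Its correlations decay super-polynomially, so it can also be approached through \cite{Rousseau} once the condition on annuli is checked.

\subsection{Decay of correlations alone}

The covering argument below is a version, for polynomial rates, of the recurrence estimates of Saussol \cite{Saussol06} and of Rousseau and Saussol \cite{RS}.

\begin{proof}[Proof of Theorem \ref{thm.general}]
Fix $\sigma$ satisfying \eqref{sigma}. Condition (a), the inequality $\sigma<D\gamma'$ and the product structure were used only in Lemma \ref{lem.slow}. It is therefore enough to prove that lemma again.

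For $k\ge1$ put $t=2^k$, $\rho=t^{-1/\sigma}$ and
\[
R_k=\{p:d(f^jp,p)\le\rho\text{ for some }t\le j<2t\}.
\]
Cover the manifold by $O(\rho^{-D})$ balls $B_\rho(q)$. Call such a ball \emph{light} if $\nu(B_{2\rho}(q))\le k\rho^D$, and let $U_k$ be the union of the light balls.

For a light ball, the set $A=\bigcup_{0\le i<t}f^{-i}B_{2\rho}(q)$ has measure at most $tk\rho^D$, and $R_k\cap B_\rho(q)\subset f^{-t}A$. Apply \eqref{decay} to $\chi_A$ and to the function $\Upsilon$ of \eqref{bump}, centered at $q$ with $r=w=\rho$. This gives
\[
\nu(R_k\cap B_\rho(q))\le\int\Upsilon\cdot\chi_A\circ f^t\dn\le k^2t\rho^{2D}+2C_2\,\rho^{-\hat\alpha}t^{-\alpha}.
\]
Summing over the light balls,
\[
\nu(R_k\cap U_k)=O\left(k^2\,2^{-k(D/\sigma-1)}+2^{-k(\alpha-(D+\hat\alpha)/\sigma)}\right),
\]
which is summable in $k$ by \eqref{sigma}. So $\nu$-a.e.\ $p$ lies in only finitely many of the sets $R_k\cap U_k$.

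By Lebesgue differentiation, $\nu$-a.e.\ $p$ also satisfies $\nu(B_r(p))=O(r^D)$. Such a point lies in $U_k$ for all large $k$, since $p\in B_\rho(q)$ implies $B_{2\rho}(q)\subset B_{3\rho}(p)$. Hence $\nu$-a.e.\ $p$ lies in only finitely many $R_k$, and then $d(f^jp,p)>j^{-1/\sigma}$ for all large $j$. In particular $p$ is not periodic, so the finitely many remaining distances $d(f^jp,p)$ are positive. Thus $p\in G_a$ for some $a>0$.
\end{proof}

\subsection{Skew product with a curve of neutral points}

Section 5.2 of \cite{Gupta} treats Gou\"ezel's skew product on $S^1\times[0,1]$, whose fiber maps are intermittent with exponent at most $\alpha_{\max}$. It uses \eqref{decay} with $\alpha=1/\alpha_{\max}-1$, an estimate that is quoted there without proof and that we do not verify. Granting this estimate, Theorem \ref{thm.general} gives \eqref{law} whenever $\alpha_{\max}<2/5$. The condition in \cite[Corollary 2.3]{Gupta} requires $\alpha_{\max}<1/6$.

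\end{document}
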